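\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An asymptotic formula for binary $s$-distance codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification: 94B65 (05D05, 05E30).}
\begin{abstract}
For every fixed $s\ge4$, we prove that the largest binary code of length $n$ with $s$ distances has $\binom ns+\binom n{s-2}+O(n^{s-3})$ words.
\end{abstract}

\textbf{Key words}: $s$-distance set, binary code, Larman--Rogers--Seidel ratio.

\section{Introduction}

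A {\it binary $s$-distance code} of length $n$ is a subset $X$ of $\{1,-1\}^n$ in which the Hamming distances between distinct words take exactly $s$ values $d_1<\dots<d_s$. The corresponding inner products are $a_i=n-2d_i$. We write $N=|X|$, and $A_i$ for the adjacency matrix of the graph on $X$ that joins the words at distance $d_i$. Let $g(n,s)$ be the largest possible value of $N$.

For $S\subset\{1,\dots,n\}$, put $x^S=\prod_{a\in S}x_a$. The {\it Krawtchouk polynomials} are given by $P_0=1$, $P_1=t$ and
\begin{equation}\label{rec}
tP_k=(k+1)P_{k+1}+(n-k+1)P_{k-1}.
\end{equation}
They satisfy $P_k(x\cdot y)=\sum_{|S|=k}x^Sy^S$. Let $H_k$ be the matrix $(x^S)$, where $x\in X$ and $|S|=k$, and put
\[
G_k=\frac1NH_kH_k^T,\qquad M_k=\frac1NH_k^TH_k .
\]
These positive semidefinite matrices have the same nonzero eigenvalues. We expand the {\it annihilator} of $X$ as
\[
f(t)=\frac1{s!}\prod_{i=1}^s(t-a_i)=\sum_{k=0}^sf_kP_k(t).
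\]
Then $f_s=1$, $f_{s-1}=\frac2s(d_1+\dots+d_s)-n$, and
\begin{equation}\label{basic}
\sum_{k=0}^sf_kG_k=\frac{f(n)}NI,\qquad f(n)>0.
\end{equation}

Throughout, we use the notation
\[
B(n,s)=\binom ns+\binom n{s-2}+\binom n{s-4}+\cdots=\sum_{k=0}^s\binom{n-1}k .
\]
The following facts are known.
\begin{enumerate}
\item $g(n,s)\ge B(n,s)$ for $n\ge2s$, as the words of weights $s,s-2,\dots$ show.
\item $g(n,s)\le\sum_{k=0}^s\binom nk$ (Delsarte \cite{Delsarte}).
\item More precisely (see \cite{BM,MN}),
\begin{equation}\label{harm}
N\le\sum_{k:\,f_k>0}\binom nk .
\end{equation}
Indeed, by \eqref{basic} no nonzero vector is orthogonal to the columns of all $H_k$ with $f_k>0$.
\end{enumerate}
The bounds in (1) and (2) differ by about $\binom n{s-1}$. The bound \eqref{harm} removes this term only when the mean of $d_1,\dots,d_s$ is at most $n/2$. We show that the term can always be removed, which determines $g(n,s)$ up to $O(n^{s-3})$.

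\begin{theorem}\label{main}
Let $s\ge4$ and $C>0$. The following hold for all sufficiently large $n$.
\begin{enumerate}
\item If $(d_1+\dots+d_s)/s\ge n/2-C$, then $N<\binom ns-Cn^{s-1}$.
\item $B(n,s)\le g(n,s)\le B(n,s)+\binom n{s-3}+\binom n{s-5}+\cdots$.
\end{enumerate}
In particular, $g(n,s)=\binom ns+\binom n{s-2}+O(n^{s-3})$.
\end{theorem}

\begin{remark}
The expected value of $g(n,s)$ for large $n$ is $B(n,s)$; see \cite{MN,BGKLTY}. Barg et al.\ \cite{BGKLTY} proved this for $s=2$, and the case $s=3$ is the subject of the recent paper of Djaljapayan, Huang and Yu \cite{DHY}. For $s\ge4$ we know of no earlier general bound that improves the term of order $n^{s-1}$ in Delsarte's bound. Theorem \ref{main} settles the terms of orders $n^{s-1}$ and $n^{s-2}$. It does not prove the exact equality $g(n,s)=B(n,s)$, and its threshold for $n$ is ineffective.

Our starting point is the argument of Kurihara and Nozaki \cite{KN}. They apply Lagrange polynomials entrywise to a Gram matrix, and find that the resulting matrices $K_iI+A_i$ annihilate the last idempotent of a $Q$-polynomial scheme. Here
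\[
K_i=\prod_{j\ne i}\frac{n-a_j}{a_i-a_j}
\]
are the generalized Larman--Rogers--Seidel ratios \cite{LRS,Nozaki}. We have no association scheme, but the last step of the filtration by degree can replace that idempotent. The comparison with zeros of Hermite polynomials goes back to Bannai's work on tight designs \cite{Bannai}. Two ideas come from quantum information theory: the majorization in Lemma \ref{scale} (cf.\ \cite{NK}), and the monogamy of entanglement in Lemma \ref{crude}. Our use of the Subspace Theorem follows the method of Corvaja and Zannier \cite{CZ}.
\end{remark}

In the last section, we prove the exact bound $N\le B(n,s)$ for every $n$, unless two consecutive coefficients $f_k$ are equal and positive.

\section{Proof of Theorem \ref{main}}

We prepare five lemmas. Suppose that (1) fails. Then there is a sequence of codes with $n\to\infty$ such that
\[
N=\binom ns+O(n^{s-1}),\qquad \beta:=-(a_1+\dots+a_s)\ge-2sC .
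\]
The lemmas concern this sequence, and all implied constants depend only on $s$ and $C$. We write $\Ex$ for the average over $x\in X$, $\|\cdot\|$ for the Frobenius norm, and $\|\cdot\|_1$ for the trace norm. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite, and $A_+$ is the positive part of $A$.

Let $U_k\subset\mathbb R^X$ be the span of the columns of $H_0,\dots,H_k$, and let $E_k$ be the orthogonal projection onto $U_k\cap U_{k-1}^\perp$. Then $\dim U_k=O(n^k)$, and $U_s=\mathbb R^X$ by \eqref{basic}. A polynomial of degree $k$, applied entrywise to the Gram matrix of $X$, gives a symmetric matrix whose range lies in $U_k$.

\begin{lemma}\label{LRS}
The ratios $K_i$ are integers, and $n/d_1=O(1)$.
\end{lemma}

\begin{proof}
Put $L_i(t)=\prod_{j\ne i}(d_j-t)/(d_j-d_i)$. Applied entrywise to the distance matrix, $L_i$ gives $K_iI+A_i$. Since $L_i$ has degree $s-1$, we have $(K_iI+A_i)E_s=0$. As $N>\dim U_{s-1}$, the projection $E_s$ is nonzero. Thus $-K_i$ is a rational eigenvalue of an integral matrix, and hence an integer.

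Suppose $d_u\le d_{u+1}/2$, and put $\psi(t)=\prod_{j>u}(1-t/d_j)^{-1}$. Then $L_1+\dots+L_u=r/\psi$, where $r$ is the polynomial of degree less than $u$ that interpolates $\psi$ at $d_1,\dots,d_u$. The remainder formula for interpolation gives
\[
1-(K_1+\dots+K_u)=(-1)^ud_1\cdots d_u\,\frac{\psi^{(u)}(t_0)}{u!}
\]
for some $t_0\in[0,d_u]$. On this interval $\psi^{(u)}$ is positive and is $O(d_{u+1}^{-u})$. The left side is therefore a nonzero integer of size $O((d_u/d_{u+1})^u)$. Hence $d_{u+1}/d_u=O(1)$ for every $u$. Since $d_s\ge n/2-C$, the second claim follows.
\end{proof}

Put $\varrho=\prod_i(1-a_i/n)$. By Lemma \ref{LRS}, $\varrho$ lies between two positive constants.

\begin{lemma}\label{scale}
We have $\varrho=1+O(1/n)$, $\beta=O(1)$, and $a_i=O(\sqrt n)$ for all $i$.
\end{lemma}

\begin{proof}
Put $\xi_k(x)=(x/\sqrt n)^{\otimes k}$, and let $N\Gamma_k$ be the Gram matrix of these unit vectors. Then $\tr\Gamma_k=1$. Expanding $\prod_i(t-a_i)$ in powers of $t$, we see that
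\begin{equation}\label{gam}
\Gamma_s+\frac\beta n\Gamma_{s-1}-\frac\varrho NI\quad\text{has its range in }U_{s-2}.
\end{equation}
Hence for any $Y\subset X$, the Gram matrix of $\{\xi_s(x)\}_{x\in Y}$ has the eigenvalue $\varrho$ with multiplicity at least $|Y|-O(n^{s-1})$. It follows that
\begin{equation}\label{far}
\sum_{x\in Y}\dist(\xi_s(x),\mathcal S')^2\ge\varrho|Y|-O(n^{s-1})
\end{equation}
for every subspace $\mathcal S'$ of dimension $O(n^{s-1})$.

Let $D=\dim U_{s-2}$, and let $\theta_k$ be the sum of the $D$ largest eigenvalues of $\Gamma_k$. With $E=E_{s-1}+E_s$, \eqref{gam} gives
\[
\theta_s\ge1-\tr(E\Gamma_s)\ge1-\varrho-O(1/n).
\]
The matrix $\Gamma_s$ is the average of the conjugates of $\Gamma_{s-1}$ by the $n$ orthogonal matrices $\mathrm{diag}(x_a)_{x\in X}$. The sum of the $D$ largest eigenvalues is a convex function, so $\theta_{s-1}\ge\theta_s$.

Choose a space $\mathcal S$ of symmetric tensors of order $s-1$, with $\dim\mathcal S\le D$, such that the projection $v(x)$ of $\xi_{s-1}(x)$ to $\mathcal S$ satisfies $\Ex\|v(x)\|^2=\theta_{s-1}$. Put $\tau(x)=\|v(x)\|^2$. Let $\mathcal S'$ be the symmetrization of $\mathcal S\otimes\mathbb R^n$, which has dimension $O(n^{s-1})$. It contains the symmetrization $w$ of $v(x)\otimes\xi_1(x)$.

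Write $v(x)=\sum_rv_r$, where $v_r$ has exactly $r$ factors orthogonal to $x$ and its other factors parallel to $x$. Then $v_0=\tau\xi_{s-1}(x)$, and
\[
\langle w,\xi_s(x)\rangle=\tau,\qquad
\|w\|^2=\sum_r\frac{s-r}s\|v_r\|^2\le\tau^2+\frac{s-1}s\,\tau(1-\tau).
\]
Comparing $\xi_s(x)$ with the multiples of $w$, we obtain
\begin{equation}\label{gain}
\dist(\xi_s(x),\mathcal S')^2\le1-\tau-\frac{\tau(1-\tau)}s .
\end{equation}
We have $\Ex\tau\ge1-\varrho-O(1/n)$. So \eqref{far} with $Y=X$ and \eqref{gain} give $\Ex\,\tau(1-\tau)=O(1/n)$. For $Y=\{x\mid\tau(x)\ge1-\varrho/2\}$, they give $|Y|=O(n^{s-1})$. Therefore $\theta_{s-1}=\Ex\tau=O(1/n)$, and $\varrho\ge1-O(1/n)$. The reverse inequality follows from \eqref{far} with $Y=X$.

Next, $\tr(E_{s-1}\Gamma_{s-1})\ge1-\theta_{s-1}$, while \eqref{gam} gives
\[
\frac\beta n\tr(E_{s-1}\Gamma_{s-1})\le\frac\varrho N\tr E_{s-1}=O(1/n).
\]
Thus $\beta=O(1)$. Finally, $1-t\le\exp(-t-t^2/4)$ for $|t|\le1$. Hence $\log\varrho\le\beta/n-\sum_ia_i^2/(4n^2)$, and so $\sum_ia_i^2=O(n)$.
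\end{proof}

\begin{lemma}\label{trace}
$\|M_k-I\|_1=O(n^{k-1})$ for $1\le k\le s$.
\end{lemma}

\begin{proof}
Put $\Delta_k=\tr(I-M_k)_+$. Since $\tr(M_k-I)=0$, we have $\|M_k-I\|_1=2\Delta_k$. By \eqref{basic}, $G_sE_s=(f(n)/N)E_s$, and $f(n)/N=1+O(1/n)$ by Lemma \ref{scale}. So all but $O(n^{s-1})$ eigenvalues of $M_s$ are $1+O(1/n)$. The others are nonnegative, and hence $\Delta_s=O(n^{s-1})$.

Let $M_k^{(a)}$ be the principal submatrix of $M_k$ indexed by the sets that avoid $a$. By interlacing, $\Delta_k\le\tr(I-M_k^{(a)})_++\binom{n-1}{k-1}$. Since $x_a^2=1$, the matrix $M_k^{(a)}$ is also the principal submatrix of $M_{k+1}$ indexed by the sets that contain $a$. Thus $\tr(I-M_k^{(a)})_+$ is at most the sum of the diagonal entries of $(I-M_{k+1})_+$ over these sets. Averaging over $a$, we get
\[
\Delta_k\le\frac{k+1}n\Delta_{k+1}+\binom{n-1}{k-1}.
\]
Downward induction on $k$ completes the proof.
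\end{proof}

Put $W_q=\sum_{|S|=q}(\Ex x^S)^2$, and let $\pi_iN^2$ be the number of ordered pairs of words at distance $d_i$. Direct counting gives
\begin{align}
W_q&=\sum_{i=1}^s\pi_iP_q(a_i)+\frac1N\binom nq,\label{W}\\
\|M_j-I\|^2&=\sum_{i=1}^j\binom{2i}i\binom{n-2i}{j-i}W_{2i},\label{even}\\
W_{2j-1}&\le\|H_j^TH_{j-1}\|^2/N^2=\tr(G_jG_{j-1}).\label{odd}
\end{align}
Define $\tilde P_q(u)=q!\,n^{-q/2}P_q(\sqrt n\,u)$. By \eqref{rec}, its coefficients differ by $O(1/n)$ from those of the Hermite polynomial $h_q$, where $h_0=1$, $h_1=u$ and $h_{q+1}=uh_q-qh_{q-1}$. Thus $P_q(a_i)=O(n^{q/2})$ by Lemma \ref{scale}. In particular, $W_q=O(n^{q/2})$ for $q\le2s$, and $\|G_l\|=O(n^{l/2})$ for $l\le s$.

We also note that
\begin{equation}\label{split}
G_j=(\text{an orthogonal projection})+Z_j,
\end{equation}
where every nonzero eigenvalue of $Z_j$ is an eigenvalue of $M_j-I$ with the same multiplicity. Hence $\|Z_j\|\le\|M_j-I\|$ and $\|Z_j\|_1\le\|M_j-I\|_1$.

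\begin{lemma}\label{crude}
$W_q=o(n^{q/2})$ for $1\le q\le2s-2$.
\end{lemma}

\begin{proof}
We first treat $q=2j$ by induction on $j$. The case $j=1$ follows from Lemma \ref{trace} and \eqref{even}. Let $2\le j\le s-1$, and assume $W_{2i}=o(n^i)$ for $1\le i<j$. Let $T$ be the symmetric tensor of order $2j$ whose entry is $\Ex x^S$ when its indices form a $2j$-set $S$, and is $0$ otherwise. Then $\|T\|^2=(2j)!\,W_{2j}=O(n^j)$. We write $\approx$ for equality up to an error of norm $o(n^{j/2})$.

We regard a matrix indexed by sets as a matrix indexed by ordered tuples, with zero entries at tuples with a repetition. This multiplies its nonzero singular values by a constant. By the induction hypothesis,
\[
T\approx M_j-I\qquad\text{and}\qquad T\approx H_{j-1}^TH_{j+1}/N,
\]
where the indices of $T$ are grouped as $j+j$ and as $(j-1)+(j+1)$, respectively. Indeed, in both cases the difference comes from pairs of intersecting sets, and its squared norm is $O(\sum_{1\le i<j}n^{j-i}W_{2i})$.

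Put $\mathcal H=(\mathbb R^n)^{\otimes(j-1)}$, and view $T$ as an element of $\mathcal H\otimes\mathbb R^n\otimes\mathcal H\otimes\mathbb R^n$. Subscripts indicate the factors on which an operator acts. We need two facts.

(a) There is an orthogonal projection $P$ of rank $O(n^{j-3/2})$ on $\mathcal H\otimes\mathbb R^n$ with $P_{12}T\approx T$. Indeed, by Lemma \ref{trace}, only $O(n^{j-3/2})$ eigenvalues of $M_j-I$ exceed $\sqrt n$ in absolute value, and the squares of the others have sum $O(n^{j-1/2})$.

(b) If $\Pi'$ is an orthogonal projection of rank $o(n^{j-1})$ on $\mathcal H$, then $\Pi'_1T\approx0$. To see this, let $Z$ be the compression of $\Pi'$ to the space indexed by $(j-1)$-sets. Then $0\preceq Z\preceq I$ and $\|Z\|=o(n^{(j-1)/2})$. Up to a constant factor, the squared norm of $\Pi'H_{j-1}^TH_{j+1}/N$ is
\[
\frac1N\tr(G_{j+1}H_{j-1}ZH_{j-1}^T)\le\|G_{j+1}\|\,\|Z^{1/2}M_{j-1}Z^{1/2}\|
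\le\|G_{j+1}\|\bigl(\|Z\|+\|M_{j-1}-I\|\bigr).
\]
This is $o(n^j)$ by \eqref{even} and the induction hypothesis.

Let $\{Q_i\}$ be an orthonormal basis of the range of $P$, viewed as maps $\mathbb R^n\to\mathcal H$. The matrix $R=\sum_iQ_iQ_i^T$ has trace $O(n^{j-3/2})$. Let $\Pi$ be its spectral projection for the eigenvalues at most $n^{-1/4}$. Then $I-\Pi$ has rank $O(n^{j-5/4})$. By (a), (b) and the symmetry of $T$,
\[
\Pi_1P_{12}T\approx T\approx\Pi_3P_{32}T .
\]
When its last index is fixed at $e$, the tensor $P_{12}T$ has the form $\sum_iQ_i\otimes\eta_{ie}$ with $\eta_{ie}\in\mathcal H$, and $\sum_{i,e}\|\eta_{ie}\|^2\le\|T\|^2$. The tensor $P_{32}T$ is obtained from it by exchanging the factors $1$ and $3$. By the Cauchy--Schwarz inequality,
\begin{align*}
\langle\Pi_1P_{12}T,\Pi_3P_{32}T\rangle
&=\sum_{e,i,k}\langle Q_i^T\Pi\eta_{ke},\,Q_k^T\Pi\eta_{ie}\rangle\\
&\le\sum_{e,k}\eta_{ke}^T\Pi R\,\Pi\eta_{ke}\le n^{-1/4}\|T\|^2 .
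\end{align*}
The left side is $\|T\|^2+o(n^j)$. Therefore $W_{2j}=o(n^j)$.

For $1\le j\le s-1$, we now obtain from \eqref{even}--\eqref{split} that
\[
W_{2j-1}\le\tr G_{j-1}+\|M_j-I\|\,\|G_{j-1}\|=o(n^{j-1/2}).\qedhere
\]
\end{proof}

Let $z_1>\dots>z_s$ be the zeros of $h_s$. They satisfy $z_{s+1-i}=-z_i$.

\begin{lemma}\label{fine}
For $1\le i\le s$, we have
\[
a_i-a_{s+1-i}=2z_i\sqrt n+O(n^{-1/2}),\qquad a_i+a_{s+1-i}=O(1).
\]
Moreover $\sum_ia_i^2=s(s-1)n+O(1)$.
\end{lemma}

\begin{proof}
Put $u_i=a_i/\sqrt n$, $\omega_q=n^{-q/2}W_q$ and $\varepsilon=n^{-1/2}+\max_{1\le q\le2s-2}\omega_q$. By Lemma \ref{crude}, $\varepsilon\to0$. Write
\[
F(u)=\prod_{i=1}^s(u-u_i)=h_s(u)+\sum_{r=1}^s\phi_rh_{s-r}(u).
\]
By Lemma \ref{scale}, all $\phi_r$ are bounded and $\phi_1=O(n^{-1/2})$.

Let $\gamma(p)$ be the mean of a polynomial $p$ under the standard Gaussian measure, so that $\gamma(h_kh_l)=l!\,\delta_{kl}$. Put $\Lambda(p)=\sum_i\pi_ip(u_i)-\gamma(p)$. By \eqref{W}, we have $\Lambda(1)=O(1/n)$, and $\Lambda(h_q)=O(\omega_q+1/n)$ for $1\le q\le2s-2$. Since $F(u_i)=0$,
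\begin{equation}\label{phi}
-l!\,\phi_{s-l}=\Lambda(h_sh_l)+\sum_{r=1}^s\phi_r\Lambda(h_{s-r}h_l)\qquad(0\le l\le s-2).
\end{equation}
Hence $\phi_r=O(\varepsilon)$ for all $r$.

We claim that, for some constant $c\ge1$,
\begin{equation}\label{op}
G_l\preceq c\sum_{k=0}^l\bigl(1+\varepsilon n^{(l-k)/2}\bigr)E_k\qquad(0\le l\le s-1).
\end{equation}
Put $\tilde G_m=m!\,n^{-m/2}G_m$. Let $\sum_{m<s}\gamma_m\tilde P_m$ be the remainder of $\tilde P_{2s-l}$ on division by $F$. The two polynomials agree at $u_1,\dots,u_s$, and they differ by $O(n^{s-l/2})$ at $\sqrt n$. Hence
\begin{equation}\label{LP}
0\preceq\tilde G_{2s-l}=\sum_{m<s}\gamma_m\tilde G_m+O(n^{-l/2})I .
\end{equation}
We have $\gamma_m=\gamma_m^0+O(\varepsilon)$, where $h_{2s-l}=ph_s+\sum_{m<s}\gamma_m^0h_m$ and $p$ is monic of degree $s-l$. Multiplying by $h_m$ and applying $\gamma$, we find $\gamma_m^0=0$ for $m<l$ and $\gamma_l^0=-s!/l!$.

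Let $v$ be a unit vector in the range of $E_k$, where $k\le s-1$. Put $y_m=v^T\tilde G_mv\ge0$ and $y=\max_{m<s}y_m$. Then \eqref{LP} gives
\[
y_l=O\Bigl(n^{-l/2}+\varepsilon y+\sum_{l<m<s}y_m\Bigr).
\]
By downward induction, $y_l=O(n^{-l/2}+\varepsilon y)$ for all $l<s$. Since $y_l=0$ for $l<k$ and $\varepsilon\to0$, it follows that $y=O(n^{-k/2})$. Thus $v^TG_lv=O(1+\varepsilon n^{(l-k)/2})$. As $G_l\preceq(l+1)\sum_{k\le l}E_kG_lE_k$, the claim follows.

Let $1\le j\le s-1$. By \eqref{op} and Weyl's inequalities, the eigenvalues $\lambda$ of $M_j$ satisfy
\[
\sum_\lambda(\lambda-c)_+^2\le c^2\varepsilon^2\sum_{k\le j}n^{j-k}\tr E_k=O(\varepsilon^2n^j).
\]
We have $(\lambda-1)^2\le2c|\lambda-1|+4(\lambda-c)_+^2$ for $\lambda\ge0$. So Lemma \ref{trace} and \eqref{even} give
\begin{equation}\label{om}
\omega_{2j}=O(1/n+\varepsilon^2).
\end{equation}
For $k<j$, we have $\tr(E_kG_j)=O(n^{j-1})$ by \eqref{split} and Lemma \ref{trace}. We also have $\tr(E_kG_j)=O(n^k+\varepsilon n^{(j+k)/2})$ by \eqref{op}. Applying \eqref{op} to $G_{j-1}$ in \eqref{odd}, we obtain
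\[
W_{2j-1}\le c\sum_{k<j}\bigl(1+\varepsilon n^{(j-1-k)/2}\bigr)\tr(E_kG_j)=O(n^{j-1}+\varepsilon^2n^{j-1/2}).
\]
Together with \eqref{om}, this says that $\varepsilon=O(n^{-1/2}+\varepsilon^2)$. Hence $\varepsilon=O(n^{-1/2})$, and $\omega_{2j}=O(1/n)$.

If $s-l$ is even, then $h_sh_l$ is an even polynomial. Thus \eqref{phi} gives $\phi_r=O(1/n)$ for even $r$. Since the zeros of $h_s$ are simple,
\[
u_i=z_i-\sum_{r\text{ odd}}\phi_r\frac{h_{s-r}(z_i)}{h_s'(z_i)}+O(1/n).
\]
The sum is $O(n^{-1/2})$, and it is unchanged when $z_i$ is replaced by $-z_i$. This proves the first two estimates. The last one follows from $\sum_iu_i^2=s(s-1)+\phi_1^2-2\phi_2$.
\end{proof}

We use the following classical results.

\begin{theorem}\label{classical}
\begin{enumerate}
\item {\rm (Schmidt \cite{Schmidt})} Let $L_1,\dots,L_m$ be linearly independent linear forms in $m$ variables with real algebraic coefficients, and let $\delta>0$. The nonzero $\mathbf x\in\mathbb Z^m$ with $|L_1(\mathbf x)\cdots L_m(\mathbf x)|<\|\mathbf x\|^{-\delta}$ lie in finitely many proper subspaces of $\mathbb Q^m$.
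\item {\rm (Siegel \cite{Siegel})} An irreducible polynomial in $\mathbb Q[x,y]$ whose leading form has at least three distinct linear factors over $\mathbb C$ has finitely many zeros in $\mathbb Z^2$.
\item {\rm (Schur \cite{Schur})} The squares of the positive zeros of $h_s$ are conjugate over $\mathbb Q$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1): Put $e=\lfloor s/2\rfloor$, and $b_i=a_i-a_{s+1-i}$ for $1\le i\le e$. By Lemma \ref{fine}, these integers have order $\sqrt n$, and
\begin{equation}\label{approx}
b_j-\frac{z_j}{z_i}b_i=O(n^{-1/2}).
\end{equation}

Suppose $s\ge6$, and take distinct $i,j,k\le e$. By \eqref{approx}, the product of $b_i$, $b_j-(z_j/z_i)b_i$ and $b_k-(z_k/z_i)b_i$ is $O(n^{-1/2})$. By Theorem \ref{classical} (1), a fixed nontrivial rational linear relation holds among $b_i,b_j,b_k$ for infinitely many $n$. In the limit it holds among $z_i,z_j,z_k$. Hence the $\mathbb Q$-span $V$ of the zeros of $h_s$ has dimension at most $2$.

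The Galois group of $h_s$ and $-1$ generate a finite group of linear maps of $V$. By Theorem \ref{classical} (3), this group is transitive on the $2e\ge6$ nonzero zeros. Fix an invariant inner product on $V\otimes\mathbb R$. Then these zeros lie on a circle, and the group contains a rotation of order at least $3$. Extend the inclusion $V\subset\mathbb R$ to a linear functional on $V\otimes\mathbb R$. The mean of its square over the nonzero zeros is half of the maximum of its square on the circle. Since $\sum_iz_i^2=s(s-1)$, we obtain $z_1^2\le s(s-1)/e$. That is, $z_1^2\le2s-2$ if $s$ is even, and $z_1^2\le2s$ if $s$ is odd.

On the other hand, $z_1$ is the largest eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{s-1}$. Its last principal $4\times4$ block shows that $z_1^2$ is at least the larger zero of
\[
t^2-(3s-6)t+(s-1)(s-3).
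\]
At $t=2s-2$, this polynomial equals $(s-1)(5-s)$, which is negative for $s\ge6$. At $t=2s$, it equals $-s^2+8s+3$, which is negative for $s\ge9$. For $s=7$, the number $z_1^2$ is the largest zero of $t^3-21t^2+105t-105$, whose value at $14$ is $-7$. In each case we have a contradiction.

Suppose $s\in\{4,5\}$. Then $\alpha=z_2/z_1$ equals $\sqrt3-\sqrt2$ or $(\sqrt{15}-\sqrt6)/3$, respectively, and has degree $4$ over $\mathbb Q$. By Lemma \ref{fine}, we may pass to a subsequence on which the integers $a_i+a_{s+1-i}$ and $\sum_ia_i^2-s(s-1)n$ are constant. Each $a_i$ is then a fixed rational polynomial of degree at most $1$ in $b_1,b_2$. Also, $n$ is a fixed rational polynomial whose leading form is a multiple of $b_1^2+b_2^2$. Therefore
\[
K_1=\prod_{j=2}^s\frac{n-a_j}{a_1-a_j}=\frac{p(b_1,b_2)}{q(b_1,b_2)},
\]
where $p$ and $q$ are fixed rational polynomials of degrees $2s-2$ and $s-1$. The leading form of $p$ is a multiple of $(b_1^2+b_2^2)^{s-1}$, and that of $q$ is a multiple of $b_1^{s-3}(b_1^2-b_2^2)$. In particular, $q$ does not divide $p$.

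Put $\ell=b_2-\alpha b_1$, so that $\ell=O(1/b_1)$ by \eqref{approx}. Write $p$ and $q$ in the variables $b_1$ and $\ell$. As a polynomial in $b_1$, $q$ has degree $s-1$ and a constant leading coefficient. Division by $q$ gives a quotient $r(b_1,\ell)$ of total degree at most $s-1$, with real algebraic coefficients, such that
\[
K_1-r(b_1,\ell)=O(1/b_1).
\]
Let $\mathbf x$ be the vector consisting of $K_1$ and all $b_1^ib_2^j$ with $i+j\le s-1$. It is integral by Lemma \ref{LRS}, and $\|\mathbf x\|=O(b_1^{s-1})$. The quantities $K_1-r(b_1,\ell)$ and $b_1^i\ell^j$ ($i+j\le s-1$) are independent linear forms in $\mathbf x$. Since $b_1^i\ell^j=O(b_1^{i-j})$, their product is $O(1/b_1)$.

By Theorem \ref{classical} (1), a fixed nontrivial rational linear relation holds among the entries of $\mathbf x$ for infinitely many $n$. As $q$ does not divide $p$, clearing the denominator gives a nonzero polynomial in $b_1,b_2$. One of its irreducible factors over $\mathbb Q$ vanishes at infinitely many of our points $(b_1,b_2)$. The leading form of this factor vanishes at $(1,\alpha)$, and hence at all four conjugate points. This contradicts Theorem \ref{classical} (2).

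(2): The lower bound was given in the introduction. If $f_{s-1}>0$, then the mean of $d_1,\dots,d_s$ exceeds $n/2$, and (1) gives $N<\binom ns$. If $f_{s-1}\le0$, then \eqref{harm} gives
\[
N\le\binom ns+\sum_{k=0}^{s-2}\binom nk=B(n,s)+\binom n{s-3}+\binom n{s-5}+\cdots.\qedhere
\]
\end{proof}

\section{Exactness of $B(n,s)$}

We now give a sufficient condition for the exact bound, with no restriction on $n$ or $s$. Like the proof of Kleitman's theorem in \cite{HKP}, the argument counts positive eigenvalues. We apply the count after multiplying the annihilator by a function of one coordinate.

\begin{theorem}\label{exact}
Let $X$ be a binary $s$-distance code of length $n$. Let $\mathcal K$ be the set of $k\in\{0,\dots,s-1\}$ such that $f_k=f_{k+1}>0$. Then
\[
|X|\le B(n,s)+\sum_{k\in\mathcal K}\binom{n-1}k .
\]
In particular, $|X|\le B(n,s)$ if $\mathcal K$ is empty.
\end{theorem}

\begin{proof}
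Put $f_k=0$ for $k>s$, and let $\delta>0$. The matrix indexed by $X$ with entries $(1+\delta-x_ny_n)f(x\cdot y)$ equals $\delta f(n)I$. These entries are
\[
\sum_S\bigl((1+\delta)f_{|S|}-f_{|S\triangle\{n\}|}\bigr)x^Sy^S .
\]
As in \eqref{harm}, $|X|$ is at most the number of sets $S$ with a positive coefficient. Let $S$ be a $k$-subset of $\{1,\dots,n-1\}$. The coefficients of $S$ and $S\cup\{n\}$ are
\[
\delta f_k+(f_k-f_{k+1})\qquad\text{and}\qquad\delta f_{k+1}-(f_k-f_{k+1}).
\]
Both vanish if $k>s$. If $k\le s$, $k\notin\mathcal K$ and $\delta$ is small, then at most one of them is positive. Summing over $k$ gives the bound.
\end{proof}

The dual of the binary Golay code has $(n,s)=(23,3)$ and $\mathcal K=\{0,1,2\}$, and it attains the bound of Theorem \ref{exact}.

Let $s\ge4$ and $C>0$ be fixed, and let $n$ be large. By Theorems \ref{main} and \ref{exact}, a code with more than $B(n,s)$ words must satisfy both $(d_1+\dots+d_s)/s<n/2-C$ and $f_k=f_{k+1}>0$ for some $k\le s-3$. We have not excluded such codes. Excluding them would prove $g(n,s)=B(n,s)$.

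\end{document}
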